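\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{The Sparsest Primary Monomial Ideals with Linear Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small the Betti numbers of a primary monomial ideal can be when its resolution begins linearly, answering a question of Dao and Eisenbud for this class of ideals. For ideals in $n$ variables, generated in degree $d$, whose resolutions are linear for $p-1$ steps, the least number of generators is $n^{(1+o(1))\log d/\log(p/(p-1))}$ as $n$ and $d$ grow. For fixed $d$ we find the exact order of growth in $n$ of the least value of every Betti number.

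The lower bounds rest on an exchange property of the generators. The matching examples come from a fractal construction that improves on the known one for every $p\geq 3$. For $p=2$ and large $n$, the Sierpi\'nski ideals are the unique ideals of their degree with the fewest generators.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and $S=k[x_1,\dots,x_n]$. Put $\mm=(x_1,\dots,x_n)$ and $\mm^{[t]}=(x_1^t,\dots,x_n^t)$. For a homogeneous ideal $I$ we write
$$\beta_i(I)=\dim_k\Tor_i^S(I,k).$$
As in \cite{DE}, the ideal $I$ satisfies $N_{d,p}$ if $\Tor_i^S(I,k)$ is concentrated in degree $d+i$ for $0\leq i\leq p-1$. In particular, $N_{d,2}$ means that $I$ is generated in degree $d$ and linearly presented. Throughout, $d\geq1$ and $2\leq p\leq n$, ``primary'' means $\mm$-primary, and $\log$ is the natural logarithm.

Linear syzygies force an ideal to have many generators. Dao and Eisenbud \cite[Question 6.1]{DE} asked for good bounds on the Betti numbers of $N_{d,p}$ monomial ideals, and for optimal examples. We answer this for primary ideals. Let $b_i(n,d,p)$ be the least value of $\beta_i(I)$ over all primary monomial ideals $I\subset S$ satisfying $N_{d,p}$.

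Every primary monomial ideal has $\beta_i(I)\geq\binom n{i+1}$ \cite{EG,C}. One that satisfies $N_{d,p}$ contains all monomials of degree $d$ in any $p$ of the variables (\cite[Proposition 8.2]{EHU}, \cite[Theorem 1.4]{DE}), so it has at least $\binom np\binom{d-1}{p-1}$ generators. For ideals that need not be monomial, bounds on the number of generators appear in \cite[Proposition 11.1]{EHU} and in recent work of Yang \cite{Y}. In the other direction, the fractal ideals
\begin{equation}\label{DEideal}
(\mm\,\mm^{[2]}\mm^{[4]}\cdots\mm^{[2^{r-1}]})^{p-1}\,\mm^{[2^r]}
\end{equation}
of \cite[Proposition 5.3]{DE} satisfy $N_{d,p}$ with $d=p2^r-p+1$. For large $n$ their number of generators has order $n^{(p-1)r+1}$. So for monomial ideals the exponent of $n$ was known to lie between $p$ and roughly $(p-1)\log_2d$.

The correct exponent is given by a recursion. Set $\lambda=p/(p-1)$ and
$$d_1=d,\qquad d_{j+1}=\lfloor d_j/\lambda\rfloor=d_j-\lceil d_j/p\rceil ,$$
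and let $s=s(d,p)$ be the number of nonzero terms of this sequence. (Read backwards, this is the recursion of the Josephus problem \cite{OW}.) For example $s(d,2)=\lfloor\log_2d\rfloor+1$. In general $d_{j+1}\leq d_j/\lambda$ and $d_{j+1}+p-1\geq(d_j+p-1)/\lambda$, so
\begin{equation}\label{sizes}
\log_\lambda(d/p)\ \leq\ s\ \leq\ 1+\log_\lambda d .
\end{equation}

\begin{theorem}\label{main}
Let $i\geq0$.
\begin{enumerate}
\item For all $n,d,p$,
$$\binom n{s+i}\ \leq\ b_i(n,d,p)\ \leq\ d^{\,s-1}n^{s+i}.$$
\item For all $d$ and all $n\geq\max\{3,p+i\}$,
$$\log b_i(n,d,p)=\frac{\log n\,\log d}{\log\bigl(p/(p-1)\bigr)}+O(\log n+\log d\,\log\log n),$$
where the implied constant depends only on $p$ and $i$.
\end{enumerate}
In each part a single ideal gives the upper bounds for all $i$.
\end{theorem}

Part (1) gives the exact order of $b_i$ in $n$ when $d$ is fixed. Part (2) gives $b_i=n^{(1+o(1))\log_\lambda d}$ as $n$ and $d$ tend to infinity, at any relative rate. If $p\geq3$ then $\lambda^{p-1}>2$, so the ideals \eqref{DEideal} are not optimal for large $n$ and $r$. For $p=2$ they are the \emph{Sierpi\'nski ideals}, and we have an exact result.

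\begin{theorem}\label{sier}
Let $d=2^r-1$ and $n>(2r)^{2r}$. A primary monomial ideal satisfying $N_{d,2}$ has at least $n^r$ generators. Equality holds only for $\mm\,\mm^{[2]}\cdots\mm^{[2^{r-1}]}$.
\end{theorem}

In Section~\ref{sec_exch} we show that the generators of a primary $N_{d,p}$ monomial ideal satisfy a strong exchange property. Section~\ref{sec_lower} derives the lower bounds from it. The ideals that match them are constructed in Section~\ref{sec_fractal}, and Theorem~\ref{sier} is proved in Section~\ref{sec_sier}. Our methods do not give the exact exponent of $d$ when $n$ is fixed; this and related problems are discussed in Section~\ref{sec_ques}.

\section{Exchange}\label{sec_exch}

We identify a monomial $x^a$ with its exponent vector $a\in\NN^n$. We write $|a|$ for its degree, $\supp a\subset[n]$ for its support, and $e_1,\dots,e_n$ for the unit vectors.

The following lemma is a multigraded form of the hypercohomology argument of Gruson, Lazarsfeld and Peskine \cite{GLP}, applied to the restriction of a resolution to a coordinate subspace.

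\begin{lemma}\label{restrict}
Let $I$ be a primary monomial ideal and let $B\subset[n]$ have $i\geq1$ elements. Suppose that $x^m\in I$, that $\supp m\not\subset B$, and that $x^m\notin x_lI$ for all $l\notin B$. Then $\Tor_i^S(I,k)_{m'}\neq0$ for some $m'$ such that
$$m'_j>m_j\ \text{ for } j\in B,\qquad m'_l=m_l\ \text{ for } l\notin B .$$
\end{lemma}

\begin{proof}
Let $R=S/(x_l: l\notin B)$, with homogeneous maximal ideal $\nn$, and let $F$ be the minimal multigraded free resolution of $I$. The complex $F\otimes_SR$ splits as a direct sum according to the multidegree in the variables outside $B$. Let $L$ be the summand in which this multidegree agrees with that of $m$. Thus $L_t$ has one summand $R(-m')$ for each basis element of $F_t$ whose degree $m'$ agrees with $m$ outside $B$. The hypotheses on $x^m$ say that $H_0(L)_m\neq0$.

For $j\in B$ we have $I[x_j^{-1}]=S[x_j^{-1}]$. Hence the only homology of $(F\otimes_SR)[x_j^{-1}]$ is $R[x_j^{-1}]$, which has degree $0$ in the variables outside $B$. Since $\supp m\not\subset B$, the complex $L[x_j^{-1}]$ is exact.

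It follows that tensoring $L$ with the \v Cech complex computing $H^*_\nn$ does not change its homology. On the other hand each $L_t$ is free, so its only local cohomology is $H^i_\nn(L_t)$. Therefore $H_0(L)$ is isomorphic to the $i$-th homology of the complex $H^i_\nn(L_\bullet)$, and so $H^i_\nn(L_i)_m\neq0$. Finally, $H^i_\nn(R(-m'))_m$ is nonzero only if $m_j<m'_j$ for every $j\in B$.
\end{proof}

\begin{corollary}[Exchange principle]\label{exchange}
Let $I$ be a primary monomial ideal satisfying $N_{d,p}$, and let $G$ be its set of minimal monomial generators. Suppose that $a\in G$, that $j\in B\subset[n]$ with $|B|\leq p-1$, and that $\supp a\not\subset B$. Then
$$a+e_j-e_l\in G\quad\text{for some } l\notin B .$$
\end{corollary}

\begin{proof}
Put $m=a+e_j$ and $i=|B|$. If $x^m\notin x_lI$ for all $l\notin B$, then Lemma~\ref{restrict} gives a nonzero element of $\Tor_i^S(I,k)$ of degree at least $d+1+i$, contradicting $N_{d,p}$. So $x^m/x_l\in I$ for some $l\notin B$. This monomial has degree $d$, so it is a minimal generator.
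\end{proof}

We call the passage from $a$ to $a+e_j-e_l$ a \emph{move toward $j$}, and $l$ its \emph{donor}. We cannot choose the donor, but we can protect any $p-2$ other coordinates from being used.

\section{Lower bounds for $N_{d,p}$ ideals}\label{sec_lower}

In this section $I$ is a primary monomial ideal satisfying $N_{d,p}$, with set of minimal generators $G$.

\begin{proposition}\label{supports}
Every set $A\subset[n]$ with $1\leq|A|\leq s(d,p)$ is the support of an element of $G$.
\end{proposition}

\begin{proof}
If $|A|\leq p$, then $G$ contains all monomials of degree $d$ supported in $A$ \cite[Theorem 1.4]{DE}, and $|A|\leq s\leq d$. So let $|A|=p+t$ with $t\geq0$. For a vector $a$, let $\sigma(a)$ be the sum of the $p$ smallest of the entries $a_j$ with $j\in A$. We prove by induction on $t$:

\smallskip
$(*)$ \emph{There is an $a\in G$, supported in $A$, with $\sigma(a)\geq d_{t+1}$, whose $p$ smallest entries in $A$ differ by at most $1$.}
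\smallskip

First we find a generator supported in $A$ with $\sigma\geq d_{t+1}$. If $t=0$, any generator supported in $A$ will do. If $t>0$, apply $(*)$ to $A$ with one element removed. The $p$ smallest entries of the resulting generator in the smaller set have a sum $\sigma'\geq d_t$, and the largest of them is $\lceil\sigma'/p\rceil$. In $A$ there is an additional entry $0$, so
$$\sigma=\sigma'-\lceil\sigma'/p\rceil=\lfloor\sigma'/\lambda\rfloor\geq d_{t+1}.$$

Among the generators supported in $A$ with $\sigma\geq d_{t+1}$, choose $a$ to minimize $\sum a_j^2$. Let $B\subset A$ index its $p-1$ smallest entries, and let $a_j$, with $j\in B$, be the smallest. Suppose that the $p$-th smallest entry is at least $a_j+2$. By Corollary~\ref{exchange} we have $a'=a+e_j-e_l\in G$ for some $l\in A\setminus B$, and $a_l\geq a_j+2$. The vector $a'$ is a convex combination of $a$ and the vector obtained from $a$ by interchanging $a_j$ and $a_l$. Since $\sigma$ is concave and symmetric on $A$, we get $\sigma(a')\geq\sigma(a)$. But $a'$ has a smaller sum of squares, a contradiction. This proves $(*)$.

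If $p+t\leq s$ then $d_{t+1}>d_{t+2}>\dots>d_{t+p}\geq1$, so $d_{t+1}\geq p$. The $p$ nearly equal entries in $(*)$ are then all positive, so $\supp a=A$.
\end{proof}

\begin{corollary}\label{betti}
For every $i\geq0$ we have $\beta_i(I)\geq\binom n{s+i}$. Moreover, for $i<n$, the number $\beta_i(I)$ is at least the number of elements of $G$ supported in $[n-i]$.
\end{corollary}

\begin{proof}
For $i=0$ this follows from Proposition~\ref{supports}, so let $i\geq1$. Write a given set of $s+i$ indices as $A\sqcup B$ with $|B|=i$. Lemma~\ref{restrict}, applied to a generator with support $A$, shows that $\Tor_i^S(I,k)$ is nonzero in a multidegree with support $A\cup B$. This gives the first bound. For the second, apply the lemma with $B=[n]\setminus[n-i]$ to each generator supported in $[n-i]$. Different generators give different multidegrees.
\end{proof}

When $d$ is large compared with $n$ there are too few supports to count. Instead we make moves at a succession of smaller and smaller scales.

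\begin{theorem}\label{larged}
There is a constant $C$, depending only on $p$, such that for $n\geq3$
$$\log|G|\ \geq\ s\log n-C(\log n+s\log\log n).$$
\end{theorem}

\begin{proof}
Put $h=\lfloor\log_9n\rfloor$. By enlarging $C$ we may assume that $n$ is so large that $h\geq1$ and $2p\sqrt n+h\leq n/2$. Fix an integer $g=g(p)$ with $\lambda^g\geq4p$.

Cut the sequence $d_1,\dots,d_s$ into consecutive blocks of $g+h$ terms, the last block being possibly shorter, and discard the first $g$ terms of each block. At least $s-g(s/h+1)$ terms are retained. Since $\sum_{j\geq0}\lambda^{-j}=p$, we have:
\begin{itemize}
\item[(a)] the sum of all retained terms is at most $p\lambda^{-g}d<d$;
\item[(b)] if a block ends with $d_m$, then the retained terms of all later blocks have sum at most $p\lambda^{-g-1}d_m<d_m/4$.
\end{itemize}
We start at $de_1\in G$. For each retained term $v$ we will make $v$ moves toward some index different from $1$. By (a) the first coordinate stays positive, so Corollary~\ref{exchange} always applies to sets $B$ not containing $1$.

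\smallskip
\emph{One block.} Let $v_1>\dots>v_t$ be the retained terms of a block, with $1\leq t\leq h$, and let $a$ be the generator reached before this block. We claim that there are at least $(n/2h)^t$ sets $A$ of size $t$ for which $v_1+\dots+v_t$ moves lead from $a$ to a generator $a^A$ with
\begin{equation}\label{block}
a^A_j\geq a_j+v_t/2\ \text{ for } j\in A,\qquad a^A_j\leq a_j\ \text{ for } j\notin A .
\end{equation}

We choose the elements $j_1,\dots,j_t$ of $A$ one at a time. At stage $\nu$, take for $j_\nu$ any index $j\neq1$, not chosen before, whose coordinate is currently at least $a_j-v_t/2$. At most $pv_1$ moves are made in the block. Consecutive nonzero terms satisfy $d_j\leq3d_{j+1}$, so $v_1\leq3^hv_t\leq\sqrt n\,v_t$. Thus at most $2p\sqrt n+h$ indices are excluded, and there are at least $n/2$ choices for $j_\nu$.

Define the \emph{gain} of a chosen index to be its current coordinate minus the value of that coordinate when the index was chosen. We arrange that after stage $\nu$ all of $j_1,\dots,j_\nu$ have gain at least $v_\nu$. To do so, make $v_\nu$ moves toward $j_\nu$. At each move let $B$ consist of $j_\nu$ and those earlier indices whose gain has fallen to $v_\nu$. Each such earlier index has been a donor at least
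$$v_{\nu-1}-v_\nu\ \geq\ v_\nu/(p-1)$$
times during this stage, while fewer than $v_\nu$ moves have been made in it. So there are at most $p-2$ of them, and $|B|\leq p-1$ as required.

After stage $t$ the conditions \eqref{block} hold. There are at least $(n/2)^t$ possible sequences $j_1,\dots,j_t$, and each set $A$ arises from at most $t!\leq h^t$ of them. This proves the claim.

\smallskip
\emph{All blocks.} For each set $A$ in the claim fix one generator $a^A$, and continue from it with the next block. Consider two different sequences of sets, and the first block in which they differ, say with sets $A\neq A'$. For $j\in A\setminus A'$ we have $a^A_j-a^{A'}_j\geq v_t/2$ by \eqref{block}. By (b), all later moves change each of these two coordinates by less than $v_t/4$. So the two sequences end at different generators. Hence
$$\log|G|\ \geq\ \bigl(s-g(s/h+1)\bigr)\log(n/2h),$$
and the theorem follows because $h$ has order $\log n$.
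\end{proof}

\section{Fractal ideals from iterated truncation}\label{sec_fractal}

The truncation principle \cite[Proposition 1.7]{EHU} says that intersecting an ideal with a high power of $\mm$ makes the beginning of its resolution linear. The ideals \eqref{DEideal} are obtained in \cite{DE} by alternating this operation with the substitution $x_j\mapsto x_j^2$. We replace the powers of $2$ by arbitrary nested subsets of $\NN$.

\begin{definition}
A \emph{system of grids} is a chain $\NN=\Lambda_1\supset\Lambda_2\supset\cdots$ of infinite sets containing $0$, such that consecutive elements of $\Lambda_q$ differ by at most $q$. For $m\in\NN^n$, let $[m]_q$ be the vector obtained by rounding each entry down to an element of $\Lambda_q$. We say that $m$ \emph{passes at scale $q$} if
$$\bigl|[m]_q\bigr|\ \geq\ d-p(q-1).$$
Let $I_\Lambda$ be the ideal spanned by the monomials that pass at every scale. Let $V_\Lambda$ be the set of vectors $v$ for which there is a $q$ such that $v\in\Lambda_q^n$, and $v$ passes at all scales greater than $q$ but not at scale $q$.
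\end{definition}

\begin{theorem}\label{grids}
For any system of grids, $I_\Lambda$ is a primary ideal satisfying $N_{d,p}$, and
$$\beta_i(I_\Lambda)\leq|V_\Lambda|\binom n{i+1}\quad\text{for all } i\geq 0.$$
\end{theorem}

\begin{proof}
Let $I_q$ be the ideal spanned by the monomials that pass at all scales $\geq q$. Then $I_\Lambda=I_1\subset I_2\subset\cdots$, and $I_q=S$ for large $q$.

Because the grids are nested, whether $m$ passes at a scale $\geq q$ depends only on $[m]_q$. So the monomials of $I_{q+1}$ that are not in $I_q$ form a disjoint union of boxes $\{m:[m]_q=v\}$, one for each $v\in V_\Lambda$ belonging to this $q$. Such a box has the form $\{m: v_j\leq m_j<v_j+g_j\text{ for all }j\}$, with $1\leq g_j\leq q$. Its corner satisfies $|v|\leq d-1-p(q-1)$.

Multiplication by a variable either keeps a monomial in its box or increases $|[m]_q|$. Thus, if we adjoin the boxes to $I_q$ in order of decreasing $|v|$, we have an ideal at each step. This gives a finite filtration of $S/I_\Lambda$ with one factor
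$$\bigl(S/(x_1^{g_1},\dots,x_n^{g_n})\bigr)(-v)$$
for each $v\in V_\Lambda$. In particular $I_\Lambda$ is primary.

Each factor is resolved by a Koszul complex. Its $\Tor_{i+1}$ with $k$ therefore has dimension $\binom n{i+1}$ and lies in degrees at most
$$d-1-p(q-1)+(i+1)q\ =\ d+i-(p-i-1)(q-1).$$
This gives the bound on $\beta_i$, and shows that $\Tor_i^S(I_\Lambda,k)$ lies in degrees $\leq d+i$ for $i\leq p-1$. Passing at scale $1$ means that $I_\Lambda\subset\mm^d$, so no lower degree occurs.
\end{proof}

\begin{example}\label{dyadic}
Let $p=2$, $d=2^r-1$ and $\Lambda_q=2^{\lfloor\log_2q\rfloor}\NN$. If $a$ is a generator of $I_\Lambda$ and $t\leq r$, then the residues of the $a_j$ modulo $2^t$ have a sum that is at most $2^{t+1}-2$ and is congruent to $-1$ modulo $2^t$. The sum is therefore $2^t-1$. So each of the binary digits $1,2,\dots,2^{r-1}$ occurs in exactly one entry of $a$. Conversely, all such vectors pass at every scale. Thus $I_\Lambda$ is the Sierpi\'nski ideal $\mm\,\mm^{[2]}\cdots\mm^{[2^{r-1}]}$.
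\end{example}

For general $p$ it is better to divide intervals very unevenly. Fix an integer $K\geq3$. Form a binary tree of intervals of integers with root $\{0,\dots,d-1\}$ as follows: an interval of length $\ell\geq2$ is split into a left part of length $\ell-\lceil\ell/K\rceil$ and a right part of length $\lceil\ell/K\rceil$. Both parts are nonempty and have length at most $(1-1/K)\ell$. Let $\Lambda_q$ consist of all integers $\geq d$ together with the left endpoints of the maximal intervals of length $\leq q$ in the tree. This is a system of grids, which we denote by $\Lambda(K)$.

\begin{proposition}\label{count}
Define $\lambda_K$ by $1/\lambda_K=1-(1-1/K)/p$. Then:
\begin{enumerate}
\item $|V_{\Lambda(K)}|\leq(nd)^{s-1}$ if $K\geq d$;
\item $|V_{\Lambda(K)}|\leq d\,(nK)^{\log d/\log\lambda_K}$ for every $K\geq 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
An integer $0\leq c<d$ is specified by the path from the root to the leaf $\{c\}$. A step of this path into the right part of an interval of length $\ell$ will be called a \emph{turn} of length $\ell$ and \emph{size} $\ell-\lceil\ell/K\rceil$. Rounding $c$ down to $\Lambda_q$ gives the sum of the sizes of its turns of length greater than $q$.

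Let $v\in V_{\Lambda(K)}$, with corresponding scale $q$. Then $|v|<d$. List the turns of all the entries of $v$ together, with lengths $\ell_1\geq\dots\geq\ell_t$ and sizes $y_1,\dots,y_t$. Put $D_j=d-y_1-\dots-y_{j-1}$, so that
$$D_1=d,\qquad D_{t+1}=d-|v|\geq1.$$
Since $v\in\Lambda_q^n$, each $\ell_j$ exceeds $q$, so $v$ passes at scale $\ell_j$. As $|[v]_{\ell_j}|\leq y_1+\dots+y_{j-1}$, this gives
\begin{equation}\label{turns}
D_j\leq p(\ell_j-1).
\end{equation}

(1) If $K\geq d$ then $y_j=\ell_j-1$, so \eqref{turns} gives $D_{j+1}\leq D_j-\lceil D_j/p\rceil=\lfloor D_j/\lambda\rfloor$. By induction $D_j\leq d_j$, whence $d_{t+1}\geq1$ and $t\leq s-1$. So $v$ has at most $s-1$ nonzero entries. It is therefore a sum of $s-1$ vectors $ce_j$ with $0\leq c<d$.

(2) In general $y_j\geq(1-1/K)(\ell_j-1)$, so \eqref{turns} gives $D_{j+1}\leq D_j/\lambda_K$. Hence $t\leq T$, where $T=\log d/\log\lambda_K$. We may assume $d\geq2$. An interval at depth $\delta$ in the tree has length at most $de^{-\delta/K}$, so turns can occur at no more than $K\log(d/2)+1\leq K\log d$ different depths. The vector $v$ is determined by the set of pairs (entry, depth) at which its turns occur. This is a subset of size at most $T$ of a set of size $M\leq nK\log d$. The number of such subsets is
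$$\sum_{t\leq T}\binom Mt\ \leq\ (nK)^T\Bigl(1+\frac1{nK}\Bigr)^M\ \leq\ d\,(nK)^T .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The lower bound is Corollary~\ref{betti}. The upper bound follows from Theorem~\ref{grids} and Proposition~\ref{count}(1), with $K=\max\{3,d\}$.

(2) Take $K=\max\{3,\lceil\log n\rceil\}$. Since $1/\log\lambda_K=1/\log\lambda+O(1/K)$, Theorem~\ref{grids} and Proposition~\ref{count}(2) give
$$\log\beta_i(I_{\Lambda(K)})\leq(i+1)\log n+\log d+\log(nK)\Bigl(\frac{\log d}{\log\lambda}+O\Bigl(\frac{\log d}{K}\Bigr)\Bigr),$$
which is the required upper bound.

For the lower bound we may assume that $n$ is large in terms of $p$ and $i$, since otherwise the main term is absorbed by the error term. The restriction of a primary $N_{d,p}$ monomial ideal to the first $n-i$ variables is again primary and satisfies $N_{d,p}$ \cite[Corollary 1.2]{DE}. So Corollary~\ref{betti} gives $b_i(n,d,p)\geq b_0(n-i,d,p)$. Now apply Theorem~\ref{larged} and \eqref{sizes}.
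\end{proof}

\begin{example}
The ideal used for part (1) has a simple description. When $K\geq d$, a vector of degree $d$ passes at scale $q$ exactly when its entries smaller than $q$ have sum at most $p(q-1)$. So the generators are the monomials of degree $d$ whose exponents, arranged as $a_1\geq\dots\geq a_n$, satisfy
$$a_j+a_{j+1}+\dots+a_n\leq p\,a_j\quad\text{for all } j .$$
Take $p=3$ and $d=190$. The nonzero $d_j$ are
$$190,\ 126,\ 84,\ 56,\ 37,\ 24,\ 16,\ 10,\ 6,\ 4,\ 2,\ 1,$$
so the number of generators has the optimal order $n^{12}$. For the ideal \eqref{DEideal} of the same degree it has order $n^{13}$.
\end{example}

\section{Linearly presented ideals with the fewest generators}\label{sec_sier}

The idea behind Theorem~\ref{sier} is that a donor different from the one used in the Sierpi\'nski ideal leaves room for one more variable in the support.

\begin{proof}[Proof of Theorem~\ref{sier}]
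Let $H$ be the set of vectors $\sum_{i=0}^{r-1}2^ie_{j_i}$ with $j_i\in[n]$. By uniqueness of binary expansions $|H|=n^r$. These vectors generate the Sierpi\'nski ideal, which satisfies $N_{d,2}$ by Example~\ref{dyadic}. Every $a\in H$ satisfies
\begin{equation}\label{digits}
2^t\sum_{l=1}^n\lfloor a_l/2^t\rfloor=2^r-2^t\qquad(0\leq t\leq r).
\end{equation}
Let $G$ be the set of generators of a primary monomial ideal satisfying $N_{d,2}$. It suffices to show that if $H\not\subset G$ then $|G\setminus H|>|H\setminus G|$.

\smallskip
\emph{Defects.} Given $a=\sum2^ie_{j_i}\in H$, put $j=j_0$ and, for $1\leq t\leq r$,
$$u^t=\sum_{i=t}^{r-1}2^ie_{j_i},\qquad w^t=u^t+(2^t-1)e_j .$$
Then $w^r=de_j\in G$ and $w^1=a$. If $a\notin G$, there is a $t\geq2$ with $w^t\in G$ and $w^{t-1}\notin G$. These two conditions depend only on the word $(j_{r-1},\dots,j_{t-1},j)$, which we then call a \emph{defect} of level $t$. A defect of level $t$ is shared by at most $n^{t-2}$ elements of $H$. So if $\delta_t$ is the number of defects of level $t$, then
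\begin{equation}\label{missing}
|H\setminus G|\leq\sum_{t=2}^r\delta_t\,n^{t-2}.
\end{equation}

\smallskip
\emph{Each defect produces many generators outside $H$.} Fix a defect of level $t$, and let $A$ be its set of letters, so that $|A|\leq r-t+2$. Put $v=2^{t-1}$ and $j'=j_{t-1}$. We have $w^{t-1}=w^t+v(e_{j'}-e_j)$, so $j'\neq j$.

Starting at $w^t$, make $v$ moves toward $j'$. This is possible by Corollary~\ref{exchange}, because the $j$-th coordinate stays positive. We do not arrive at $w^{t-1}$, so some move has a donor $l\notin\{j,j'\}$. In the resulting generator every entry indexed by $A$ is at least $v$. Indeed, entry $j'$ has gained $v$; entry $j$ was at least $2v-1$ and has lost at most $v-1$; and the others were at least $2v$ and have lost at most $v$.

Now choose any $t-1$ indices outside $A$, and make $2^{t-2},\dots,2,1$ moves toward them in turn. The entries in $A$ lose at most $v-1$, and each new entry loses less than it received. So we reach a generator $c$ whose support consists of $A$ and the chosen indices. Every entry of $c$ exceeds the corresponding entry of $u^t$ by less than $2^t$, and $c_l<u^t_l$. As the entries of $u^t$ are multiples of $2^t$ with sum $2^r-2^t$, the vector $c$ violates \eqref{digits}. Thus the defect produces at least
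$$\binom{n-r}{t-1}\geq\Bigl(\frac n{2r}\Bigr)^{t-1}$$
elements of $G\setminus H$.

\smallskip
\emph{Counting.} The support of such a $c$ has at most $r+1$ elements. Any defect that produces $c$ is a word of length at most $r$ in these elements, so there are at most $2(r+1)^r\leq2(2r)^r$ such defects. Using \eqref{missing} we obtain
$$|G\setminus H|\ \geq\ \frac1{2(2r)^r}\sum_{t=2}^r\delta_t\Bigl(\frac n{2r}\Bigr)^{t-1}\ \geq\ \frac n{(2r)^{2r}}\,|H\setminus G| .$$
Since $n>(2r)^{2r}$, this completes the proof.
\end{proof}

\section{Questions and discussions}\label{sec_ques}

For fixed $n$, Theorem~\ref{main}(2) locates the exponent of $d$ in $b_0(n,d,p)$ only to within $O(\log\log n)$. For $p=2$ there is a natural candidate for the exact answer.

\begin{question}
Does every primary monomial ideal satisfying $N_{d,2}$ have at least $(d+1)^{\log_2n}$ generators?
\end{question}

This holds for $n=2$, and in the range of Theorem~\ref{sier}. For $n=3$, the monomials of degree $d$ outside the ideal form a packing of a triangle by inverted triangles \cite[Theorem 4.2]{DE}. The question is then a discrete form of Eggleston's theorem \cite{E} that the residual set of such a packing has dimension at least $\log_23$.

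For $p\geq3$ the ratio $p/(p-1)$ is not an integer, and our construction has to approximate it. This approximation is the source of the $\log\log n$ in our upper bound.

\begin{question}
For $p\geq3$, can the term $\log d\,\log\log n$ in Theorem~\ref{main}(2) be replaced by $\log d$?
\end{question}

Our lower bounds count multidegrees, so they say nothing about ideals that are not monomial.

\begin{question}
Fix $d$ and $p$. Does every homogeneous primary ideal satisfying $N_{d,p}$ have at least $c\,n^{s(d,p)}$ generators, for some $c>0$ independent of $n$?
\end{question}

\begin{thebibliography}{EHU}

\bibitem[C]{C} H. Charalambous, \emph{Betti numbers of multigraded modules}, J. Algebra 137 (1991), 491--500.

\bibitem[DE]{DE} H. Dao and D. Eisenbud, \emph{Linearity of free resolutions of monomial ideals}, Res. Math. Sci. 9 (2022); arXiv:2201.11263.

\bibitem[E]{E} H. G. Eggleston, \emph{On closest packing by equilateral triangles}, Proc. Cambridge Philos. Soc. 49 (1953), 26--30.

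\bibitem[EHU]{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. 128 (2006), 573--605.

\bibitem[EG]{EG} E. G. Evans and P. Griffith, \emph{Binomial behavior of Betti numbers for modules of finite length}, Pacific J. Math. 133 (1988), 267--276.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.

\bibitem[OW]{OW} A. M. Odlyzko and H. S. Wilf, \emph{Functional iteration and the Josephus problem}, Glasgow Math. J. 33 (1991), 235--240.

\bibitem[Y]{Y} F. Yang, \emph{The Eisenbud--Huneke--Ulrich conjecture and bounds on minimal generators}, preprint, arXiv:2609.12302, 2026.

\end{thebibliography}

\end{document}
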